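\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\lieg{\mathfrak{g}}
\newcommand\lieb{\mathfrak{b}}
\newcommand\nm{\mathfrak{n}^-}
\newcommand\weyl{\mathfrak{w}}
\newcommand\paths{\mathcal{P}}
\newcommand\concat{\star}
\newcommand\klwm{K(\lambda,w,\mu)}
\newcommand\pair[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator\character{char}

\begin{document}
\title{A short proof of the path model for Kostant-Kumar modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kushwaha, Raghavan and Viswanath expressed the character of a Kostant-Kumar
module as a sum over an explicit set of concatenated Lakshmibai-Seshadri
paths, for Kac-Moody algebras that are symmetric or of finite type. We give a
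short proof, valid for every symmetrizable Kac-Moody algebra. The irreducible
summands of the module are read off from its coinvariants, which form a
quotient of a Demazure module. The stability of the set of paths under root
operators comes from one lemma on the Bruhat order. Neither excellent
filtrations nor positivity of canonical bases is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Description of the results}\label{s:intro}
\noindent
Throughout, $\lieg$ is a symmetrizable Kac-Moody algebra over $\mathbb{C}$
with Weyl group $W$, and $\lambda$, $\mu$ are dominant integral weights with
stabilizers $W_\lambda$, $W_\mu$. We write $V_\lambda$, $V_\mu$ for the
irreducible modules of these highest weights. For $w\in W$, choose non-zero
vectors $v_\lambda\in V_\lambda$ and $v_{w\mu}\in V_\mu$ of weights $\lambda$
and $w\mu$. The \emph{Kostant-Kumar module} (\emph{KK module}) is
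\[
  \klwm:=U\lieg\,(v_\lambda\otimes v_{w\mu})\subseteq V_\lambda\otimes V_\mu .
\]

Let $\paths_\lambda$ and $\paths_\mu$ be the sets of Lakshmibai-Seshadri (LS)
paths of shapes $\lambda$ and $\mu$. Consider a concatenation
$\theta=\pi_1\concat\pi_2$ in $\paths_\lambda\concat\paths_\mu$, where $\pi_1$
has final direction $\tau\lambda$ and $\pi_2$ has initial direction
$\varphi\mu$. Kushwaha, Raghavan and Viswanath~\cite{krv} attach to it the
element
\begin{equation}\label{e:weyl}
  \weyl(\theta):=\min\, W_\lambda\, I(\tau^{-1})\,\varphi\, W_\mu,
  \qquad\text{where } I(x):=\{y\in W\mid y\le x\}.
\end{equation}
Here $\le$ is the Bruhat order and $\min$ denotes the least element, whose
existence will come out of our proof. Their main theorem
\cite[Theorem~7.1]{krv} says that, if $\lieg$ is symmetric or of finite type,
\[
  \character\klwm=\sum_{\weyl(\theta)\le w}e^{\theta(1)} .
\]
They suggest that the restriction on $\lieg$ may be unnecessary. We prove the
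formula without it (Theorem~\ref{t:main}).

The proof in~\cite{krv} has two halves. One is the invariance of $\weyl$ under
root operators, which is derived from a study of extremal elements in Coxeter
groups and of the order on double cosets. The other is the rule for decomposing
$\klwm$ into irreducibles. For symmetric $\lieg$, this rule is taken from
Joseph's work on Demazure flags~\cite{joseph:flag}, which rests on Lusztig's
positivity theorem for canonical bases. In finite type, it is obtained from
Kumar's character formula~\cite{kumar} and the combinatorial excellent
filtration of Lakshmibai, Littelmann and Magyar~\cite{llm}.

We keep this division and replace both arguments.
\begin{itemize}
\item Instead of following the least element in~\eqref{e:weyl} along the root
operators, we fix $w$ and ask whether the set has \emph{some} element $\le w$.
The answer is governed by Lemma~\ref{l:lower}
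(\S\ref{s:bruhat}--\ref{s:paths}).
\item We identify the coinvariants of $\klwm$ under the negative nilpotent
subalgebra with $D/(D\cap N)$, where $D\subseteq V_\mu$ is a Demazure module
and $N\subseteq V_\mu$ is a sum of images of powers of Chevalley generators.
Kashiwara's global basis contains a basis of $D$ and a basis of $N$, so the
decomposition rule is a count of basis vectors (\S\ref{s:decomp}).
\end{itemize}
Apart from textbook facts, two results are quoted. The first is Littelmann's
description of the whole tensor product (Theorem~\ref{t:litt}), on which
\cite{krv} also relies. The second is the existence of Kashiwara's basis
(Theorem~\ref{t:kash}), a statement about $V_\mu$ alone. No result of
\cite{krv} or \cite{joseph:flag} is used.

The work closest to \S\ref{s:decomp} is that of Gupta, Raghavan and
Viswanath~\cite[Theorem~3.8]{grv}. For all symmetrizable $\lieg$, they realize
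the multiplicity spaces of $\klwm$ by projecting those of Parthasarathy, Ranga
Rao and Varadarajan (\cite{prv}; \cite{jk} in the Kac-Moody case) orthogonally
onto $D$. Our formula~\eqref{e:coinv} is the dual form of their theorem. They
quote the combinatorial rule from \cite{joseph:flag,krv}, and our observation
is that it can be read off from~\eqref{e:coinv}. For the full tensor product,
counting multiplicities with an adapted basis is the ``good basis'' idea of
Gelfand and Zelevinsky~\cite{gz}; see also Mathieu~\cite{mathieu}.
Lemma~\ref{l:lower} is a form of the familiar fact that a product of lower
Bruhat intervals is again one, and the two cases in the proof of
Lemma~\ref{l:stable} are those considered in \cite[\S3.2]{krv}.

\section{Generalities on the Bruhat order}\label{s:bruhat}

\subsection{Notation for this section}
A subset $X$ of $W$ is a \emph{lower set} if $I(x)\subseteq X$ for all
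$x\in X$. We use three standard facts (see \cite[Chapters~2 and~4]{bb}).
\begin{enumerate}
\item[(B1)] For a positive real root $\beta$, we have $s_\beta x<x$ if and only
if $x^{-1}\beta$ is negative. In particular, $s_\beta x<x$ if
$\pair{x\nu}{\beta}<0$ for some dominant weight $\nu$.
\item[(B2)] If $s$ is a simple reflection and $sx>x$, then
$I(sx)=I(x)\cup sI(x)$.
\item[(B3)] The group $W_\lambda$ is generated by simple reflections, every
coset $xW_\lambda$ has a least element, and $x\mapsto\min xW_\lambda$ preserves
the order. The same holds for $W_\mu$.
\end{enumerate}
For $\xi=\tau\lambda$ and $\zeta=\varphi\mu$, put
\[
  X(\xi):=I(\tau)W_\lambda,\qquad
  A(\xi,\zeta):=W_\lambda I(\tau^{-1})\varphi W_\mu
  =\{u\in W\mid \zeta\in X(\xi)\,u\mu\}.
\]
By (B3), $X(\xi)=\{x\mid \min xW_\lambda\le\min\tau W_\lambda\}$. Hence
$X(\xi)$ is a lower set, and neither $X(\xi)$ nor $A(\xi,\zeta)$ depends on the
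choice of $\tau$ and $\varphi$.

Fix $w\in W$. Call the pair $(\xi,\zeta)$ \emph{$w$-admissible} if
$A(\xi,\zeta)$ has an element $\le w$, that is, if
\[
  \zeta\in X(\xi)\,I(w)\,\mu .
\]

\subsection{The results}
In the two statements below, $\alpha$ is a simple root and $s=s_\alpha$.

\begin{lemma}\label{l:lower}
Let $X$ be a lower set and $Z=X\,I(w)\,\mu$. If $\zeta\in Z\cup sZ$ and
$\pair{\zeta}{\alpha}\ge0$, then $\zeta\in Z$.
\end{lemma}
\begin{proof}
We may assume that $\pair{\zeta}{\alpha}>0$ and that $\zeta=sxy\mu$ with
$x\in X$ and $y\le w$. If $sx<x$, then $sx\in X$ and we are done. Otherwise the
root $\beta=x^{-1}\alpha$ is positive, and
$\pair{y\mu}{\beta}=-\pair{\zeta}{\alpha}<0$. So $s_\beta y<y$ by (B1), and
$\zeta=x(s_\beta y)\mu$ lies in $Z$.
\end{proof}

\begin{proposition}\label{p:adm}
Let $\xi\in W\lambda$ and $\zeta\in W\mu$.
\begin{enumerate}
\item Suppose that $\pair{\xi}{\alpha}\ge0$ and $\pair{\zeta}{\alpha}\ge0$. If
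one of the pairs
\[ (\xi,\zeta),\qquad (s\xi,\zeta),\qquad (s\xi,s\zeta) \]
is $w$-admissible, then all three are.
\item Suppose that $\pair{\zeta}{\gamma}\ge0$ for every simple root $\gamma$
with $\pair{\lambda}{\gamma}=0$. Then $(\lambda,\zeta)$ is $w$-admissible if
and only if $\zeta\in I(w)\mu$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We can write $\xi=\tau\lambda$ with $s\tau>\tau$. This is automatic if
$\pair{\xi}{\alpha}>0$, and if $s\xi=\xi$ we take the smaller of $\tau$ and
$s\tau$. By (B2), $X(s\xi)=X(\xi)\cup sX(\xi)$. Put $Z=X(\xi)I(w)\mu$. The
first pair is $w$-admissible precisely when $\zeta\in Z$, and each of the other
two precisely when $\zeta\in Z\cup sZ$. Now apply Lemma~\ref{l:lower}.

(2) As $X(\lambda)=W_\lambda$, the ``if'' part is clear. For the converse,
choose $x\in W_\lambda$ of least length such that $\zeta\in I(x)I(w)\mu$. If
$x\ne1$, there is a simple reflection $s_\gamma\in W_\lambda$ with
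$s_\gamma x<x$. Then (B2) and Lemma~\ref{l:lower} give
$\zeta\in I(s_\gamma x)I(w)\mu$, contrary to the choice of $x$.
\end{proof}

\section{Concatenated LS paths and the element $\weyl$}\label{s:paths}

\subsection{Recall of Littelmann's theory}
Paths are piecewise linear, are parametrized by $[0,1]$, and start at the
origin. In $\pi_1\concat\pi_2$ the two factors meet at time $1/2$. Let
$\pi_\lambda$ be the straight path to $\lambda$. A path $\pi\in\paths_\mu$ is
\emph{$\lambda$-dominant} if $\pair{\lambda+\pi(t)}{\alpha}\ge0$ for all $t$
and all simple roots $\alpha$; the set of these paths is $\paths_\mu^\lambda$.
For $\pi\in\paths_\mu$ with initial direction $\varphi\mu$, put
$\iota(\pi):=\min\varphi W_\mu$. Thus $\iota(\pi)\le w$ if and only if
$\varphi\mu\in I(w)\mu$.

The root operator $e_\alpha$ of \cite[\S1]{litt:ann} can be described as
follows. Given a path $\theta$, let $h(t)=\pair{\theta(t)}{\alpha}$ and let $m$
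be the minimum of $h$. If $m>-1$, then $e_\alpha\theta=0$. Otherwise, call a
time $t$ a \emph{record} if $h(t)<m+1$ and $h(t)<h(t')$ for all $t'<t$. The
path $e_\alpha\theta$ is obtained by applying $s_\alpha$ to the direction of
$\theta$ at the records, and keeping the direction at all other times. The
operator $f_\alpha$ is the partial inverse of $e_\alpha$. By \emph{components}
we mean those of the graph that joins $\theta$ to $e_\alpha\theta$ whenever the
latter is non-zero.

\begin{theorem}[Littelmann {\cite[\S\S2, 4, 7, 9, 10]{litt:ann}}]\label{t:litt}
\leavevmode
\begin{enumerate}
\item For $\pi\in\paths_\mu$, the number $-\min_t\pair{\pi(t)}{\alpha}$ is an
integer. It is the largest $n$ with $e_\alpha^n\pi\ne0$.
\item The set $\paths_\lambda\concat\paths_\mu$ is stable under the root
operators (where they do not vanish), and
\[
 \paths_\lambda\concat\paths_\mu=\bigsqcup_{\pi\in\paths_\mu^\lambda}C(\pi),
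 \qquad
 \sum_{\theta\in C(\pi)}e^{\theta(1)}=\character V_{\lambda+\pi(1)},
\]
where $C(\pi)$ is the component of $\pi_\lambda\concat\pi$.
\end{enumerate}
\end{theorem}

\subsection{Invariance of $\weyl$ under root operators}
The \emph{junction} of $\theta=\pi_1\concat\pi_2$ is the pair $(\xi,\zeta)$
formed by the final direction of $\pi_1$ and the initial direction of $\pi_2$.
The set in~\eqref{e:weyl} is $A(\theta):=A(\xi,\zeta)$.

\begin{lemma}\label{l:stable}
Let $\theta\in\paths_\lambda\concat\paths_\mu$ with $e_\alpha\theta\ne0$. The
junction of $\theta$ is $w$-admissible if and only if that of $e_\alpha\theta$
is.
\end{lemma}
\begin{proof}
Let $(\xi,\zeta)$ be the junction of $\theta$, and $s=s_\alpha$. If $e_\alpha$
reflects neither $\xi$ nor $\zeta$, there is nothing to prove.

Suppose that $\zeta$ is reflected, so that the times just after $1/2$ are
records. Then $\pair{\zeta}{\alpha}<0$. Also $h(1/2)\le h(t)$ for $t<1/2$, so
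$\pair{\xi}{\alpha}\le0$. The new junction is $(\xi,s\zeta)$ or
$(s\xi,s\zeta)$, and Proposition~\ref{p:adm}(1), applied to $(s\xi,s\zeta)$,
gives the claim.

Suppose that $\xi$ is reflected and $\zeta$ is not. Then
$\pair{\xi}{\alpha}<0$ and $1/2$ is a record. Hence
$\pair{\zeta}{\alpha}\ge0$, since otherwise the times just after $1/2$ would
be records too. The new junction is $(s\xi,\zeta)$, and we apply
Proposition~\ref{p:adm}(1) to this pair.
\end{proof}

\begin{proposition}\label{p:weyl}
For $\pi\in\paths_\mu^\lambda$ and $\theta\in C(\pi)$, the least element
$\weyl(\theta)$ of $A(\theta)$ exists and equals $\iota(\pi)$.
\end{proposition}
\begin{proof}
The junction of $\pi_\lambda\concat\pi$ is $(\lambda,\zeta)$, where $\zeta$ is
the initial direction of $\pi$. Since $\pi$ is $\lambda$-dominant, $\zeta$
satisfies the hypothesis of Proposition~\ref{p:adm}(2). By that proposition and
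Lemma~\ref{l:stable}, we have, for every $w\in W$:
\[
  A(\theta)\text{ has an element}\le w
  \quad\Longleftrightarrow\quad \iota(\pi)\le w .
\]
Taking $w\in A(\theta)$ shows that $\iota(\pi)$ is a lower bound for
$A(\theta)$. Taking $w=\iota(\pi)$ then shows that it belongs to $A(\theta)$.
\end{proof}

\section{The decomposition rule for KK modules}\label{s:decomp}
\noindent
Write $\lieg=\nm\oplus\lieb$, where $\lieb$ is the positive Borel subalgebra,
and let $F_\alpha\in\nm$ be the Chevalley generator attached to a simple root
$\alpha$. We are concerned with two subspaces of $V_\mu$:
\[
  D:=U\lieb\,v_{w\mu},\qquad
  N:=\sum_{\alpha\text{ simple}}F_\alpha^{\pair{\lambda}{\alpha}+1}\,V_\mu .
\]

\subsection{A result of Kashiwara}
\begin{theorem}[Kashiwara]\label{t:kash}
The module $V_\mu$ has a basis $\{G(\pi)\mid\pi\in\paths_\mu\}$, with $G(\pi)$
of weight $\pi(1)$, such that:
\begin{enumerate}
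\item for $\alpha$ simple and $n\ge0$, the subspace $F_\alpha^nV_\mu$ is
spanned by the $G(\pi)$ with $e_\alpha^n\pi\ne0$;
\item for $w\in W$, the Demazure module $U\lieb\,v_{w\mu}$ is spanned by the
$G(\pi)$ with $\iota(\pi)\le w$.
\end{enumerate}
\end{theorem}
\noindent
This is the lower global basis at $q=1$. Item~(1) is
\cite[Theorem~7]{kash:crystal} and item~(2) is
\cite[Proposition~3.2.3]{kash:dem}; both hold for all symmetrizable
$\lieg$.\footnote{The sources state them for the quantum group. Item~(1) is
proved over $\mathbb{Z}[q,q^{-1}]$ and specializes directly. In item~(2), the
specialized vectors span a $\lieb$-stable subspace that contains $v_{w\mu}$ and
has the dimension of the Demazure module, by the character formula
of~\cite{kash:dem}.}
We have indexed the basis by $\paths_\mu$, using the isomorphism between
$\paths_\mu$ and the crystal of $V_\mu$ (\cite{kash:sim}, \cite{joseph:book}).
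Under this isomorphism the Demazure crystal is $\{\pi\mid\iota(\pi)\le w\}$
(\cite[\S5]{litt:inv}; see also \cite[Theorem~4.22]{ls}).

\subsection{The coinvariants of a KK module}
For a $\lieg$-module $M$, put $\overline{M}:=M/\nm M$. The space
$\overline{V_\nu}$ is a line of weight $\nu$. So if $M$ is a direct sum of
modules $V_\nu$, the multiplicity of $V_\nu$ in $M$ is the dimension of the
$\nu$-weight space of $\overline{M}$.

\begin{proposition}\label{p:coinv}
The module $K=\klwm$ is a direct sum of modules $V_\nu$. The map
$v\mapsto v_\lambda\otimes v$, which raises weights by $\lambda$, induces an
isomorphism
\begin{equation}\label{e:coinv}
  D/(D\cap N)\;\cong\;\overline{K}.
\end{equation}
\end{proposition}
\begin{proof}
Put $T=V_\lambda\otimes V_\mu$ and $U=U\nm$. Make $V_\lambda$ a right
$U$-module by $v\cdot x=-xv$ for $x\in\nm$. As $\nm T$ is spanned by the
vectors $xv\otimes v'+v\otimes xv'$, we have
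$\overline{T}=V_\lambda\otimes_U V_\mu$. By the standard presentation of
$V_\lambda$ \cite[Corollary~10.4]{kac}, the right module $V_\lambda$ is
$U/\sum_\alpha F_\alpha^{\pair{\lambda}{\alpha}+1}U$, with $v_\lambda$
corresponding to $1$. Hence $v\mapsto v_\lambda\otimes v$ induces an
isomorphism $V_\mu/N\cong\overline{T}$.

By complete reducibility \cite[Theorem~10.7]{kac}, $K$ is a direct sum of
modules $V_\nu$ and a direct summand of $T$. Therefore $\overline{K}$ embeds in
$\overline{T}$. Since $\lieb$ preserves the line through $v_\lambda$,
\[
  K=U\cdot U\lieb\,(v_\lambda\otimes v_{w\mu})=U\,(v_\lambda\otimes D).
\]
So $\overline{K}$ is the image of $v_\lambda\otimes D$ in $\overline{T}$, which
corresponds to the image of $D$ in $V_\mu/N$.
\end{proof}

\subsection{The rule}
For $\lieg$ symmetric or of finite type, the following is the rule recalled in
\cite[\S6]{krv} and credited there to Joseph~\cite{joseph:flag}.

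\begin{theorem}\label{t:decomp}
For every symmetrizable $\lieg$,
\[
  \klwm\;\cong\bigoplus_{\pi\in\paths_\mu^\lambda,\ \iota(\pi)\le w}
  V_{\lambda+\pi(1)} .
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{t:litt}(1), a path $\pi\in\paths_\mu$ fails to be
$\lambda$-dominant exactly when
$e_\alpha^{\pair{\lambda}{\alpha}+1}\pi\ne0$ for some simple root $\alpha$.
So, by Theorem~\ref{t:kash}, $N$ is spanned by the $G(\pi)$ with
$\pi\notin\paths_\mu^\lambda$, and $D$ by the $G(\pi)$ with $\iota(\pi)\le w$.
Consequently the $G(\pi)$ with $\pi\in\paths_\mu^\lambda$ and $\iota(\pi)\le w$
give a basis of $D/(D\cap N)$. Under~\eqref{e:coinv}, they become a basis of
$\overline{K}$ consisting of vectors of weights $\lambda+\pi(1)$.
\end{proof}

\section{The path model for KK modules}\label{s:main}

\begin{theorem}\label{t:main}
Let $\lieg$ be any symmetrizable Kac-Moody algebra, let $\lambda$ and $\mu$ be
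dominant integral weights, and let $w\in W$. The element $\weyl(\theta)$
of~\eqref{e:weyl} exists for every $\theta\in\paths_\lambda\concat\paths_\mu$.
The set
\[
  \paths(\lambda,w,\mu):=
  \{\theta\in\paths_\lambda\concat\paths_\mu\mid\weyl(\theta)\le w\}
\]
is stable under the root operators, and
\[
  \character\klwm=\sum_{\theta\in\paths(\lambda,w,\mu)}e^{\theta(1)} .
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{t:litt}(2) and Proposition~\ref{p:weyl}, $\weyl$ is defined on
all of $\paths_\lambda\concat\paths_\mu$, and $\paths(\lambda,w,\mu)$ is the
disjoint union of the components $C(\pi)$ with $\pi\in\paths_\mu^\lambda$ and
$\iota(\pi)\le w$. The component $C(\pi)$ contributes
$\character V_{\lambda+\pi(1)}$ to the sum. By Theorem~\ref{t:decomp}, these
contributions add up to $\character\klwm$.
\end{proof}

\begin{remark}
We make no claim that $v_\lambda\otimes D$ has a Demazure flag when $\lieg$ is
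not symmetric. That finer question about the $\lieb$-module structure is the
source of the restriction in~\cite{krv}. The argument above avoids it, because
only the image of $v_\lambda\otimes D$ in $\overline{T}$ matters.
\end{remark}

\end{document}
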